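\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbC}{\mathbb C}\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbA}{\mathbb A}\newcommand{\bbF}{\mathbb F}\newcommand{\bbV}{\mathbb V}
\newcommand{\cD}{\mathcal D}\newcommand{\cO}{\mathcal O}\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}\newcommand{\cU}{\mathcal U}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\frg}{\mathfrak g}\newcommand{\frs}{\mathfrak s}\newcommand{\frn}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
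\DeclareMathOperator{\str}{str}\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\td}{td}\DeclareMathOperator{\Tot}{Tot}\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spin}{Spin}

\title{$\bbP$-functors for O'Grady's hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that O'Grady's hyperk\"ahler varieties, of dimension $2n=6$ and $10$, receive a $\bbP^k$-functor precisely when $k\le n$ is odd. We also prove a converse to theorems of Addington and Meachan: among the known deformation types, only Beauville's two series can receive a $\bbP$-functor from a surface.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a projective hyperk\"ahler variety of dimension $2n$, with bounded derived category $\cD(X)$. Many of the known autoequivalences of $\cD(X)$ are twists around \emph{$\bbP^k$-functors}. These are Fourier--Mukai functors $F:\cD(Y)\to\cD(X)$ whose right adjoint $R$ satisfies
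\[RF\simeq\id\otimes H^*(\bbP^k,\bbC),\]
compatibly with multiplication by the hyperplane class. When $Y$ is a point they are the $\bbP^n$-objects of Huybrechts and Thomas \cite{HT}. The general notion is due to Addington \cite{Add} and Cautis \cite{Cau}.

The basic examples come from surfaces. Addington proved that the universal ideal sheaf defines a $\bbP^{n-1}$-functor from a K3 surface $S$ to its Hilbert scheme $S^{[n]}$, and Meachan \cite{Mea} proved the same for an abelian surface $A$ and its generalised Kummer variety $K_n$. Further examples were found in \cite{ADM,Kru,KM}, and deformations of $\bbP$-functors were studied in \cite{MM,MR}. Thus each of Beauville's two series is tied by a $\bbP$-functor to the surface from which it is built.

The other two known deformation types, OG10 and OG6, are also built from sheaves on a K3 and an abelian surface \cite{OG1,OG2}. Meachan asked in \cite[\S7]{Mea} whether they carry $\bbP$-functors too. Twisted derived equivalences for OG10 have recently been constructed by Hartlieb and Shah \cite{HS} but, to our knowledge, the question has remained open beyond the case of $\bbP^n$-objects.

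In this article we answer it. The O'Grady varieties do carry $\bbP$-functors, but never from a surface. The obstructions apply to hyperk\"ahler varieties of any deformation type.

\subsection*{Summary of main results}
The source $Y$ is allowed to be an \emph{orbifold}, by which we mean the quotient stack of a connected smooth projective variety by a faithful action of a finite, possibly trivial, group. Our $\bbP^k$-functors have $k\geq1$ and, in the notation of \cite{Add}, $H=[-2]$, as in the theorems of Addington and Meachan.

Let $v$ be a primitive effective Mukai vector with $v^2=2$ and fix a $2v$-generic polarisation. We write $\widetilde M$ for the symplectic resolution of the moduli space $M(2v)$ on a K3 surface, and $\widetilde K$ for that of the Albanese fibre $K(2v)$ on an abelian surface $A$. These are of type OG10 and OG6 respectively \cite{LS,PR}. Our main result is the following

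\begin{thm*}[\ref{main}]
Let $X$ be $\widetilde M$ or $\widetilde K$, of dimension $2n$. There is a $\bbP^k$-functor $\cD(Y)\to\cD(X)$ from some orbifold $Y$ if and only if $k$ is odd and $k\le n$. The `only if' part holds for every projective variety of type OG10 or OG6.
\end{thm*}

The new functors come from the singularities of the moduli space. In section \ref{ogrady} we construct a $\bbP^3$-functor $\cD(M(v))\to\cD(\widetilde M)$ and $\bbP^1$-functors
\[\cD([M(v)^2/\mathfrak S_2])\to\cD(\widetilde M),\qquad \cD([A\times\widehat A/\pm1])\to\cD(\widetilde K).\]
Their twists are non-standard autoequivalences. The harder half is non-existence, where the principal step is

\begin{thm*}[\ref{hodge} and \ref{known}]
Let $S$ be a smooth projective surface, $X$ any projective hyperk\"ahler variety of dimension $2n$, and $\cD(S)\to\cD(X)$ a $\bbP$-functor. Then either
\begin{itemize}
\item[(a)] $S$ is a K3 surface and $h^{p,1}(X)\le h^{p,1}(S^{[n]})$ for all $p$, or
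\item[(b)] $S$ is an abelian surface and $h^{p,1}(X)\le h^{p,1}(K_n)$ for all $p$.
\end{itemize}
If $X$ is of a known deformation type, then it is a deformation of $S^{[n]}$ in case \textup{(a)} and of $K_n$ in case \textup{(b)}.
\end{thm*}

For sources of arbitrary dimension, we obtain
\begin{thm*}[\ref{betti} and \ref{ptwo}]
Let $\cD(Y)\to\cD(X)$ be a $\bbP^k$-functor with $X$ hyperk\"ahler and $\dim Y>0$. If $b_2(X)\geq5$ then $b_2(X)\le\dim HH^2(Y)+1$. If $k=2$ then $H^4(X,\bbC)\neq\Sym^2H^2(X,\bbC)$.
\end{thm*}
Equality holds in the first statement for the functors of Addington and Meachan, and for our $\bbP^3$-functor.

We compare the Hochschild cohomology of $X$ and $Y$ through the endomorphisms of $F$, as in \cite{MM,MR}, and combine this with the Looijenga--Lunts--Verbitsky (LLV) algebra, following Taelman \cite{Tae} for equivalences and Markman \cite{Mar} and Beckmann \cite{Bec} for objects. The difficulty is to show that $F$ is obstructed along some first-order deformation of $\cD(X)$. We do this by deforming to a very general twisted twistor fibre, an idea which we borrow from the work of Huybrechts, Macr\`i and Stellari on K3 surfaces \cite{HMS1,HMS2}.

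\section{$\bbP$-functors}\label{defs}
We work over $\bbC$. Functors are given by kernels, and natural transformations by morphisms of kernels. Throughout, $X$ is a projective hyperk\"ahler variety of dimension $2n$, with symplectic form $\sigma$ and Beauville--Bogomolov form $q$.

\begin{dfn}[\cite{Add}]
A functor $F:\cD(Y)\to\cD(X)$ with adjoints $L\dashv F\dashv R$ is a \emph{$\bbP^k$-functor} if
\begin{itemize}
\item[(i)] $RF\simeq\bigoplus_{j=0}^k\id[-2j]$;
\item[(ii)] the component $\id[-2j-2]\to\id[-2i]$ of $RF[-2]\hookrightarrow RFRF\to RF$ is invertible for $i=j+1$ and zero for $i>j+1$;
\item[(iii)] $R\simeq L[-2k]$; in terms of Serre functors, $S_XF[-2k]\simeq FS_Y$.
\end{itemize}
\end{dfn}
By \cite{Add}, the twist $P_F=\cone(\cone(FR[-2]\to FR)\to\id)$ is an autoequivalence. It satisfies $P_FF\simeq F[-2k]$ and is the identity on $\ker R$.

Fix a $\bbP^k$-functor $F$. Composing (iii) with $R$ and evaluating on $\cO_Y$ shows that $\omega_Y$ is trivial and that
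\[m:=\dim Y=2n-2k.\]
So the Hochschild homology of $X$, and that of $Y$, is free over Hochschild cohomology on one generator, $\theta_X\in HH_{2n}(X)$ or $\theta_Y\in HH_m(Y)$. The algebra $B:=HH^*(Y)$ lives in degrees $0,\ldots,2m$, and $B^0$ and $B^{2m}$ are lines.

Let $E:=\bigoplus_d\Hom(F,F[d])$. Composing with $F$ gives homomorphisms $B\to E$ and $\rho:HH^*(X)\to E$, whose images are graded central by naturality. The summand $\id[-2]$ of $RF$ is adjoint to an element $h\in E^2$, and the map in (ii) is multiplication by $h$. Hence (i) and (ii) together amount to the existence of $h\in E^2$ for which
\begin{equation}\label{basis}
(1,h,\ldots,h^k):\bigoplus_{j=0}^k\id[-2j]\to RF
\end{equation}
is an isomorphism. It follows that
\[E=B[h]/(f(h))\]
for a monic polynomial $f$ of degree $k+1$. The top piece of $E$ is the line $E^N=B^{2m}h^k$, where $N:=2n+m$, and the pairings $E^d\times E^{N-d}\to E^N$ are perfect by Serre duality. For $a\in HH^2(X)$ we write
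\[\rho(a)=\bar a+\lambda(a)h\qquad\text{with }\bar a\in B^2,\ \lambda(a)\in\bbC.\]
We are free to replace $h$ by any element of $E^2\setminus B^2$; this only rescales $\lambda$.

We shall use the functoriality of Hochschild homology in the form given by C\u ald\u araru and Willerton \cite{CW}. A class in $HH_i(Y)$ is a morphism $y:S_Y^{-1}[i]\to\id$. For any functor $F$ and $\varphi:F\to F[d]$, let $\varphi_*y\in HH_{i-d}(X)$ be the composition
\[S_X^{-1}[i]\to FS_Y^{-1}R[i]\xrightarrow{\;y\;}FR\xrightarrow{\;\varphi\;}FR[d]\to\id[d].\]
For $\varphi=1$ this is $F_*y$, and for $F=\id$ it is the module structure. The construction respects composition of functors, is insensitive to even shifts, and on a direct sum of functors is the sum of the contributions of the diagonal entries. For our $\bbP^k$-functor this gives, up to Koszul signs,
\begin{equation}\label{push}
(\rho(\xi)\varphi b)_*=\xi\circ\varphi_*\circ b\qquad\text{and}\qquad R_*\circ\varphi_*=\Tr(\varphi).
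\end{equation}
Here $\xi\in HH^*(X)$, $b\in B$, and $\Tr(\varphi)\in B$ is the trace of multiplication by $\varphi$ on the free $B$-module $E$. In particular,
\[R_*F_*=k+1.\]
Moreover, $R\xi$ corresponds to $\xi F=\rho(\xi)$ under adjunction. So $R_*\circ\xi$ depends only on $\rho(\xi)$, and equals $b\circ R_*$ if $\rho(\xi)=b\in B$.

Define $z\in HH^{2k}(X)$ by $F_*\theta_Y=z\theta_X$. Part (c) of the next lemma is an analogue of the self-intersection formula.

\begin{lem}\label{euler}
\begin{itemize}
\item[(a)] The map $\varphi\mapsto\varphi_*\theta_Y$ is injective on $E^N$.
\item[(b)] For $\xi\in HH^N(X)$, we have $\rho(\xi)=0\iff z\xi=0\iff R_*(\xi\theta_X)=0$.
\item[(c)] $\rho(z)$ is a non-zero multiple of the derivative $f'(h)$.
\end{itemize}
\end{lem}
\begin{proof}
Since $F_*$ is injective, $z\ne0$. By Serre duality, $\rho(\xi)_*\theta_Y=\xi z\theta_X$ is therefore non-zero for some $\xi\in HH^N(X)$. Since $R_*$ is surjective, $R_*(\xi\theta_X)$ is also non-zero for some such $\xi$. Both expressions are linear functions of $\rho(\xi)$, and $E^N$ is a line. This proves (a) and (b).

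Let $\varphi\in E^{2m}$ and write $\varphi_*\theta_Y=\xi\theta_X$ with $\xi\in HH^N(X)$. By \eqref{push}, we have $R_*(\xi\theta_X)=\Tr(\varphi)\theta_Y$ and $z\xi\theta_X=(\rho(z)\varphi)_*\theta_Y$. So (a) and (b) show that $\Tr(\varphi)=0$ if and only if $\rho(z)\varphi=0$. On the other hand, Euler's formula for the trace in $B[h]/(f)$ reads $f'(h)\varphi=\Tr(\varphi)h^k$. Thus $\rho(z)$ and $f'(h)\neq0$ annihilate the same subspace of $E^{2m}$, and (c) follows by duality.
\end{proof}

\section{The LLV Algebra}\label{llv}
The Todd-twisted Hochschild--Kostant--Rosenberg isomorphisms identify $HH_i(X)$ with $\bigoplus_{p-q=i}H^{p,q}(X)$, and $HH^*(X)$ with the ring $H^*(X,\Lambda^*T_X)$ acting by contraction \cite{CRV}. Endofunctors of $\cD(X)$ then act by their cohomological Fourier--Mukai transforms \cite{MS}. The form $\sigma$ induces an isomorphism of graded rings
\[\iota:H^*(X,\bbC)\xrightarrow{\sim}HH^*(X).\]

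Let $V:=\bbC\alpha\oplus H^2(X,\bbC)\oplus\bbC\beta$ be the sum of $(H^2,q)$ and a hyperbolic plane. Put $V^{1,1}:=\langle\sigma,\bs\rangle^\perp$, a non-degenerate space of dimension $b_2(X)\geq3$. We identify $\frg:=\so(V)$ with $\Lambda^2V$ by $(u\wedge w)(x)=(w,x)u-(u,x)w$. The Lie algebra $\frg$ acts on $H^*(X,\bbC)$, and the action is defined over $\bbQ$. We need the following facts; see \cite{LL,Ver2} and \cite[\S\S2--3]{Tae}.
\begin{itemize}
\item Up to non-zero scalars, $\beta\wedge x$ is cup product with $x\in H^2$, $\alpha\wedge\beta$ is the \emph{degree operator} $p+q-2n$, and $\sigma\wedge\bs$ is the \emph{Hodge operator} $p-q$.
\item The action of $HH^2(X)$ identifies it with $\bs\wedge V^{1,1}\subset\frg$.
\item $\Spin(H^2)$ acts by graded ring automorphisms, and $\so(H^2)$ contains the $\mathfrak{su}(2)$ of any hyperk\"ahler metric.
\item $\frg$ preserves the Poincar\'e pairing, after modifying it by scalars depending on the degree.
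\end{itemize}

The operator $\Pi:=(FR)_*/(k+1)$ is a rational projector of $H^*(X,\bbC)$ onto $W:=\operatorname{im}F_*\simeq HH_*(Y)$. We write $W_i:=W\cap HH_i(X)$, so that $W_m$ is spanned by $F_*\theta_Y$. Let $\frs\subset\frg$ be the centraliser of $\Pi$, and set
\[V_1:=\{u\in V^{1,1}\;|\;\bs\wedge u\in\frs\},\qquad V':=V_1\oplus\langle\sigma,\bs\rangle.\]

\begin{prop}\label{hyperplane}
We have $\ker\lambda\subset\bs\wedge V_1$ and $\Lambda^2V'\subset\frs$. In particular, $V'$ has codimension at most one, and $\frs=\frg$ if $\lambda=0$. If $u\in V_1$ is not isotropic then $(\bs\wedge u)^mW_m\ne0$.
\end{prop}
\begin{proof}
If $\lambda(a)=0$ then $aF_*R_*=F_*\bar aR_*=F_*R_*a$, which is the first claim. The algebra $\frs$ is stable under complex conjugation and contains the Hodge operator. For $u\in V_1$ and $w\in\overline V_1$, it therefore contains $[\bs\wedge u,\sigma\wedge w]$ and hence $u\wedge w$. Consequently $u\wedge w$ preserves $V_1$, so $(u,u')w\in V_1$ for all $u'\in V_1$. Now $V_1$ has codimension at most one in $V^{1,1}$, so it is not totally isotropic and we can take $(u,u')\ne0$. Thus $\overline V_1=V_1$, and the elements of $\frs$ which we have found span $\Lambda^2V'$.

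If $(u,u)\ne0$ then $\sigma\wedge u$, $\bs\wedge u$ and the Hodge operator span a copy of $\mathfrak{sl}_2$ acting on $W$. The last claim is hard Lefschetz for this action.
\end{proof}

\begin{thm}\label{betti}
If $\dim Y>0$ and $b_2(X)\geq5$ then $b_2(X)\le\dim HH^2(Y)+1$.
\end{thm}
\begin{proof}
Let $V_0:=\{u\in V_1\;|\;(\bs\wedge u)W=0\}$. It suffices to show that $V_0=0$, since $a\mapsto\bar a$ is then injective on $\ker\lambda$. The subspace $V_0$ is stable under $\Lambda^2V_1$, and is totally isotropic by Proposition \ref{hyperplane}.

Suppose that $0\neq u\in V_0$. If $(w,u)\ne0$ for some $w\in V_1$, then applying the operators $w\wedge x$ to $u$ shows that $V_0\supset V_1\cap u^\perp$. This is impossible, as the latter has dimension at least $b_2-2>b_2/2$. Hence $V'=u^\perp$.

Let $\frn:=u\wedge u^\perp$, the nilradical of the parabolic subalgebra stabilising $\bbC u$. It is an irreducible $\Lambda^2V'$-module containing $\bs\wedge u$, so $\frn W=0$. In a non-trivial irreducible $\frg$-module, every vector killed by $\frn$ lies in the image of $\frn$. Since $m\ne0$, the line $W_m$ has no component in the trivial summands. Therefore $W_m\subset\frn H^*(X,\bbC)$. Applying $\Pi$ gives $W_m\subset\frn W=0$, a contradiction.
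\end{proof}

\section{Twistor Deformations}\label{twistor}
This section provides the tool for excluding the case $\lambda=0$. For $\cG\in\cD(X)$, with Atiyah class $\at$, the semiregularity map of Buchweitz and Flenner \cite{BF1} is
\[\tau:\Ext^*(\cG,\cG)\to H^*(X,\bbC)\;;\;\varphi\mapsto\tr(\varphi\cdot\exp(\at))\sqrt{\td_X},\]
normalised so that $\tau(1)$ is the Mukai vector $v(\cG)$. It is the map $\varphi\mapsto\varphi_*1$ for the functor $\cD(\mathrm{pt})\to\cD(X)$ with kernel $\cG$, and so it is $HH^*(X)$-linear; see \cite{BF2}. On $\Ext^{2n}(\cG,\cG)$ it is the Serre duality trace.

It is well known that $\tau$ kills the obstruction to deforming $\cG$ when $v(\cG)$ remains of Hodge type; see \cite{BF1}, and \cite{BLM} for a treatment by curvature forms. We need the same for the powers of the obstruction, and we prove this in the case at hand.

\begin{prop}\label{point}
Let $\cG\in\cD(X)$ be such that $v(\cG)$ is killed by $\so(H^2)$ and by cup product with $H^2(X,\bbC)$. Suppose that every non-zero $\mu\in\Ext^2(\cG,\cG)$ satisfies $\tau(\mu^j)\ne0$ for some $j\geq1$. Then $v(\cG)\in H^{4n}(X,\bbQ)$.
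\end{prop}
\begin{proof}
Fix a hyperk\"ahler metric and let $X_t$ be the twistor deformation of $X=X_0$, for $t\in\bbC$ small. The class $\ch(\cG)$ is $SU(2)$-invariant, hence of Hodge type on every $X_t$, and $\bs\cdot\ch(\cG)=0$. The $(1,0)$-forms of $X_t$ generate a differential ideal in the algebra $A^*(X)$ of smooth forms, complementary to $A^{0,*}(X)$. The resulting projection $\pi_t:A^*(X)\to A^{0,*}(X)$ is an algebra homomorphism which depends holomorphically on $t$.

\smallskip
(\textbf{1}) We first set up the Kuranishi equation. Represent $\cG$ by a bounded complex of vector bundles with differential $\gamma$. Choose hermitian metrics, with Chern connections $\nabla$, and put
\[\cL^d:=\bigoplus_iA^{0,i}(X,\mathcal End^{d-i}\cG).\]
For $\psi\in\cL^1$ and $s\in\bbC$, define
\[\bbA:=\nabla+\gamma+\psi,\qquad\bbF:=\bbA^2+s\bs,\qquad\Theta:=\pi_t\bbF\in\cL^2.\]
The differential $D:=\pi_0[\nabla+\gamma,-]$ makes $\cL$ an elliptic complex computing $\Ext^*(\cG,\cG)$. Let $G$ be its Green operator. By the implicit function theorem in a Sobolev space of high order, the equation
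\[\psi+D^*G(\Theta-D\psi)=0\]
has a holomorphic solution $\psi(t,s)$ near the origin with $\psi(0,0)=0$. Each $\psi(t,s)$ is smooth by elliptic regularity. As $\psi\in\operatorname{im}D^*$, we have $D^*GD\psi=\psi$, and hence $D^*\Theta=0$.

\smallskip
(\textbf{2}) We claim that $\Theta(t,s)$ vanishes identically. If not, restrict to a line through the origin, with coordinate $\epsilon$, on which
\[\Theta=\epsilon^r\mu+O(\epsilon^{r+1})\qquad\text{with }r\geq1\text{ and }\mu\ne0.\]
The Bianchi identity gives $\pi_t[\bbA,\Theta]=0$, so $D\mu=0$. Since also $D^*\mu=0$, the form $\mu$ is harmonic and represents a non-zero class in $\Ext^2(\cG,\cG)$.

Decompose $\bbF=\sum_i\bbF_i$, where $\bbF_i$ has type $(i,*)$ on $X_t$. Then $\pi_t\bbF_0=\Theta$. As $\epsilon\to0$, we therefore have $\epsilon^{-r}\bbF_0\to\mu$ uniformly, $\bbF_1$ tends to a Dolbeault representative of the Atiyah class (up to normalisation), and the other $\bbF_i$ are bounded.

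Fix $p\geq0$ and $j\geq1$. Let $\zeta_\epsilon$ be the component of the closed form $\str(\bbF^{p+j})$ of type $(p,p+2j)$ on $X_t$. Each monomial contributing to $\zeta_\epsilon$ has at least $j$ factors $\bbF_0$. If it has exactly $j$, then its other $p$ factors are $\bbF_1$. The Atiyah class commutes with all morphisms in $\cD(X)$, so $\epsilon^{-rj}\zeta_\epsilon$ converges to a Dolbeault representative of a non-zero multiple of $\tr(\mu^j\at^p)$.

By Chern--Weil theory and the relation $\bs\cdot\ch(\cG)=0$, the class of $\str(\bbF^{p+j})$ is a multiple of $\ch_{p+j}(\cG)$. So it has type $(p+j,p+j)$ on $X_t$. Our fixed metric is K\"ahler on every $X_t$, so harmonic projection preserves types and kills $\zeta_\epsilon$. Passing to the limit, we find that $\tr(\mu^j\at^p)=0$. Thus $\tau(\mu^j)=0$ for all $j\geq1$, contrary to our hypothesis.

\smallskip
(\textbf{3}) Let $\eta$ be the $(0,2)$-part of $\bs$ on $X_t$; it is a non-zero parallel form. By (\textbf{2}), the $(0,*)$-part $\bar\bbA$ of $\bbA$ on $X_t$ satisfies $\bar\bbA^2=-s\eta$. On a cover by polydiscs, write $s\eta=\bar\partial b_i$ and $b_i-b_j=\bar\partial c_{ij}$. Each $\bar\bbA+b_i$ is a flat $\bar\partial$-superconnection, and is therefore gauge equivalent to a complex of holomorphic vector bundles by \cite[Lemma 4.5]{Blo} or \cite[Lemma 3.9]{BR}. The functions $\exp(c_{ij})$ glue the cohomology sheaves of these complexes to coherent sheaves on $X_t$, twisted by the class $\exp(\pm s\eta)\in H^2(X_t,\cO^*)$.

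Choose $t$ outside a countable set, so that every rational Hodge class on $X_t$ is $SU(2)$-invariant \cite{Ver1}. Suppose that $Z$ is a positive-dimensional component of the support of one of our twisted sheaves. The annihilator of $[Z]$ in the irreducible three-dimensional representation spanned by the parallel $2$-forms is $SU(2)$-stable. It does not contain the K\"ahler class, so it is zero. Hence $\eta\cdot[Z]\neq0$.

Let $\widetilde Z$ be a K\"ahler resolution of $Z$. The twisted sheaf pulls back to one of positive rank on $\widetilde Z$, and taking its determinant shows that $\exp(s\eta)$ is torsion there. So the pullback of $s\eta$ is the $(0,2)$-part of a class in $H^2(\widetilde Z,2\pi i\bbQ)$. Pushing forward, $s\eta\cdot[Z]$ is a Hodge component of a class in $H^*(X,2\pi i\bbQ)$. There are only countably many possibilities for this class and for $[Z]$, and thus for $s$.

For any other small $s$, the cohomology sheaves have finite support. The component of $\bar\bbA$ of form degree zero is then a differential on the smooth bundles underlying $\cG$ which is exact outside a finite set. Hence $\ch(\cG)\in H^{4n}(X,\bbQ)$.
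\end{proof}

\section{$\bbP$-functors from Surfaces}\label{surfaces}
Now let $\dim Y=2$, so that $k=n-1$ and $n\geq2$. Since $\omega_Y$ is trivial, the McKay correspondence \cite{BKR} allows us to assume that $Y=S$ is a K3 or abelian surface. Note that $\dim B^i=b_i(S)$ for all $i$.

\begin{prop}\label{obstructed}
The linear form $\lambda$ is non-zero.
\end{prop}
\begin{proof}
Suppose that $\lambda=0$. Then $W$ is a rational $\frg$-submodule by Proposition \ref{hyperplane}. The largest eigenvalue of the Hodge operator on $W$ is $2$, with multiplicity one. The degree operator is conjugate to it under $\Spin(V)$. Hence $W\cap H^{2n+2}$ is a rational line, and $W$ has nothing in higher degree. This line is killed by cup product with $H^2$ and by the semisimple algebra $\so(H^2)$. In particular, it has type $(n+1,n+1)$ and is spanned by $F_*w$ for an algebraic Mukai vector $w$ on $S$.

For degree reasons $n\chi(w,w)=\chi(F_*w,F_*w)=0$, so $w$ is isotropic. Replacing $S$ by a Fourier--Mukai partner, we may assume that $w$ has positive rank. After rescaling, $w$ is then the Mukai vector of a simple sheaf $\cF$; see \cite[Theorem 8.1]{Yos} for K3 surfaces and \cite{Muk} for abelian surfaces. Put $\cG:=F(\cF)$. By \eqref{basis},
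\[\Ext^*(\cG,\cG)=\bigoplus_{j=0}^{n-1}\Ext^*(\cF,\cF)h^j.\]
If $e$ spans $\Ext^2(\cF,\cF)$, then $e^2=0$ and $eh=he$. Moreover, $e$ and $h$ span $\Ext^2(\cG,\cG)$ and $eh^{n-1}$ spans $\Ext^{2n}(\cG,\cG)$. In particular, $\tau(eh^{n-1})\ne0$.

Let $a\in HH^2(X)$ be the Poisson bivector. Contraction with $a$ is injective on $H^{p,q}$ for $p>n$, so $a\cdot v(\cG)\ne0$. Since $\lambda(a)=0$, the class $a$ acts on $\cG$ by a multiple of $e$. This multiple is non-zero by the linearity of $\tau$, and we may take it to be $e$. Thus
\[\tau(e)\ne0\qquad\text{and}\qquad\tau(e\varphi)=a\cdot\tau(\varphi)\quad\text{for all }\varphi.\]
Let $\mu=xh+ye$ be non-zero. If $x=0$ then $\tau(\mu)\ne0$. If $x\ne0$ then $a\cdot\tau(\mu^{n-1})=x^{n-1}\tau(eh^{n-1})\ne0$. So Proposition \ref{point} applies and gives $v(\cG)\in H^{4n}$. But $v(\cG)$ is a non-zero class of degree $2n+2<4n$.
\end{proof}

From now on we use $\iota$ to regard $\rho$ as a ring homomorphism $H^*(X,\bbC)\to E$, and $\lambda$ as a linear form on $H^2(X,\bbC)$. Since $\bar a^3=0$ for $a\in H^2$, we have
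\[\rho(a)^{n+1}=\lambda(a)^{n-1}Q(a)\]
for a quadratic form $Q$ with values in the line $E^N$. On $\ker\lambda$ it is given by $Q(a)=\binom{n+1}2\bar a^2h^{n-1}$. The hyperplane $\ker\lambda$ contains an element acting as $\bs\wedge u$ with $u$ non-isotropic, and for this element $\bar a^2\ne0$ by Proposition \ref{hyperplane}. So $Q\ne0$. On the other hand, $a^{n+1}=0$ whenever $q(a)=0$ \cite{Ver2}, and $q$ is irreducible. Therefore $Q$ is a non-zero multiple of $q$.

The orbit of $\sigma$ under $\Spin(H^2)$ spans $H^2$. Choose $g\in\Spin(H^2)$ with $\lambda(g\sigma)\ne0$, and put $\rho':=\rho\circ g$. Differentiating the formula for $\rho'(a)^{n+1}$ at $\sigma$ in the direction $\bs$ gives
\begin{equation}\label{socle}
\rho'(\sigma^n\bs)\ne0.
\end{equation}

\begin{lem}\label{row}
The map $\rho'$ is injective on $H^{p,1}(X)$ for all $p$. For odd $p<2n$, it is injective on
\[J_p:=\bbC\sigma^{(p+1)/2}\oplus H^{p,1}(X)\oplus\bbC\sigma^{(p-1)/2}\bs.\]
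\end{lem}
\begin{proof}
Multiplication by $\bs^{n-1}$ is an isomorphism $H^{p,1}\to H^{p,2n-1}$, being the complex conjugate of the one induced by $\sigma^{n-1}:\Omega^1_X\simeq\Omega^{2n-1}_X$. By Serre duality, the cup product
\[H^{p,1}\times H^{2n-p,1}\to H^{2n,2}=\bbC\sigma^n\bs\]
is therefore perfect, and the first claim follows from \eqref{socle}.

For the second, consider the pairing $(\xi,\xi')\mapsto\rho'(\xi\xi')$ on $J_p\times J_{2n-p}$. It is zero on two summands whose antiholomorphic degrees add up to less than $2$, and perfect on two summands whose antiholomorphic degrees add up to $2$. So it is block triangular and non-degenerate.
\end{proof}

For odd $p$, Lemma \ref{row} gives $h^{p,1}(X)+2\le\dim E^{p+1}$. The right hand side is $b_2(S)+1$ for $p=1,2n-1$, and $b_2(S)+2$ in between.

For $p=2i$ with $0<i<n$, we have $E^{p+1}=B^1h^i\oplus B^3h^{i-1}$. Multiplication by $\rho'(\sigma)^{n-i}$ is injective on the second summand, because $\lambda(g\sigma)\neq0$. It kills $\rho'(H^{p,1})$, because $H^{2n,1}=0$. Hence $h^{p,1}(X)\le\dim B^1$. The bounds so obtained are exactly the Hodge numbers of $S^{[n]}$ and $K_n$ \cite{GS}, and we have proved

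\begin{thm}\label{hodge}
If there is a $\bbP$-functor $\cD(S)\to\cD(X)$ from a surface, then $S$ is K3 or abelian, and
\[h^{p,1}(X)\le\begin{cases}b_2(S)-1&\text{if }p=1\text{ or }2n-1,\\ b_2(S)&\text{if }p=3,5,\ldots,2n-3,\\ b_1(S)&\text{if }p=2,4,\ldots,2n-2.\end{cases}\]
Equality holds throughout for $X=S^{[n]}$ and $X=K_n$ respectively.
\end{thm}

\begin{thm}\label{known}
Suppose in addition that $X$ is of a known deformation type. Then either $S$ is a K3 surface and $X$ is a deformation of $S^{[n]}$, or $S$ is abelian and $X$ is a deformation of $K_n$.
\end{thm}
\begin{proof}
Deformations of Hilbert schemes of K3 surfaces have $h^{1,1}=21$, which excludes abelian $S$. Deformations of $K_n$ have $h^{2,1}=4$, which excludes K3 surfaces. Type OG10 has $h^{1,1}=22$, which excludes both.

Let $X$ be of type OG6. Then $\dim V=10$ and, by \cite[Theorem 1.1]{GKLR},
\[H^*(X,\bbC)\simeq V_{(3)}\oplus\Lambda^3V\oplus V^{\oplus135}\oplus\bbC^{\oplus240}\]
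as a $\frg$-module, where $V_{(3)}\subset\Sym^3V$ is the traceless part. Let $I$ be the summand $\Lambda^3V$ and let $I'$ be the sum of the others. Both are bigraded. They are orthogonal for the Poincar\'e pairing, since $I$ is self-dual and occurs once. We have
\[I\cap H^{3,1}=\alpha\wedge\sigma\wedge H^{1,1}\ne0.\]
We shall show that $\rho(I)=0$. As $gI=I$, this contradicts Lemma \ref{row}.

By Proposition \ref{hyperplane}, $W$ is stable under $\Lambda^2\delta^\perp$ for some $0\ne\delta\in V$. If $\delta$ is not isotropic, then $I$ is the sum of the irreducible $\so(9)$-modules $\Lambda^3\delta^\perp$ and $\Lambda^2\delta^\perp$, of dimensions $84$ and $36$. If $\delta$ is isotropic, then any non-zero submodule of $I$ meets the invariants of the nilradical $\delta\wedge\delta^\perp$. These form the irreducible $\so(8)$-module $\delta\wedge\Lambda^2(\delta^\perp/\delta)$, of dimension $28$. Since $\dim W\le24$, the projection $W\to I$ is zero in both cases. That is, $W\subset I'$.

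For $\xi\in H^{p,q}$ and $w\in H^{p,2n-q}$, we have the pointwise identity
\[\sigma^n\wedge(\iota(\xi)\cdot w)=\pm(\iota(\xi)\cdot\sigma^n)\wedge w.\]
The map $\xi\mapsto\iota(\xi)\cdot\sigma^n$ is, up to scalars, the symplectic star operator. By Weil's formula, on each $H^{p,q}$ it is a polynomial in the operators of multiplication by $\sigma$ and contraction with the Poisson bivector. Both lie in $\frg$, so this map preserves $I$. It follows that $\iota(\xi)\cdot w$ has no component in $H^{0,2n}=HH_{-2n}(X)$ when $\xi\in I$ and $w\in W$.

By \eqref{push} and Lemma \ref{euler}(a), we conclude that $\rho(\xi)b=0$ whenever $\xi\in I$ and $b\in B$ have degrees adding up to $N$. Now $I$ is stable under cup product with $H^2$, and $E$ is generated by $B$ and $\rho(H^2)$ by Proposition \ref{obstructed}. So $\rho(I)$ is orthogonal to all of $E$, and must vanish.
\end{proof}

\section{$\bbP^2$-functors}\label{two}
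The remaining even case for the O'Grady varieties is that of a $\bbP^2$-functor from a sixfold to OG10. Here the obstruction is the self-intersection formula.

\begin{thm}\label{ptwo}
If $n\geq3$ and $H^4(X,\bbC)=\Sym^2H^2(X,\bbC)$, then there is no $\bbP^2$-functor $\cD(Y)\to\cD(X)$.
\end{thm}
\begin{proof}
Suppose that there is one, so that $m=2n-4$ and $N=4n-4$. As before, we identify $HH^*(X)$ with $H^*(X,\bbC)$. Put $b:=b_2(X)$, let $e_1,\ldots,e_b$ be an orthonormal basis of $H^2(X,\bbC)$ and let $q^\vee:=\sum e_i^2$. The polarised Fujiki relation says that the integral of a polynomial of degree $2n$ in the $e_i$ is, up to a non-zero constant, its expectation when the $e_i$ are independent standard Gaussians. Regarding $z\in\Sym^2H^2$ as a quadratic form by means of $q$, we obtain
\[\int_Xza^{2n-2}=c\,q(a)^{n-2}\big(\tr(z)q(a)+(2n-2)z(a)\big)\qquad\text{with }c\ne0.\]
The quadratic form in brackets determines $z$, and so it is non-zero.

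By Lemma \ref{euler}(b), the left hand side is proportional to $(\bar a+\lambda(a)h)^{2n-2}$. Since $\bar a^{2n-3}=0$, it is divisible by $\lambda(a)^2$. Hence $\lambda=q(\delta,-)$ for some $\delta\ne0$, and the form in brackets is a multiple of $\lambda^2$. Solving for $z$, we find that up to a scalar
\[z=(b+2n-2)\delta^2-q(\delta)q^\vee.\]
If $q(\delta)=0$ then $\rho(\delta)\in B$, and so $\rho(z)\in B$. This contradicts Lemma \ref{euler}(c).

After rescaling we may therefore take $\delta=e_1$ and $h=\rho(\delta)$. Put
\[x:=e_2,\qquad r:=e_2^2+\cdots+e_b^2,\qquad l:=b+2n-7.\]
Then $\rho(x)$ and $\rho(r)$ lie in $B$, and $z=(l+4)\delta^2-r$. Lemma \ref{euler}(c) shows that
\[(l+4)f(h)=(l+4)h^3-3\rho(r)h+b_0\qquad\text{for some }b_0\in B^6.\]
Multiply the relation $f(h)=0$ by $h\rho(x)^{2n-6}$. The last term disappears because $B^{4n-6}=0$. So $\rho$ kills $((l+4)\delta^4-3r\delta^2)x^{2n-6}$, and by Lemma \ref{euler}(b) the product of this class with $z$ is zero:
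\[\int_X\big((l+4)^2\delta^6-4(l+4)r\delta^4+3r^2\delta^2\big)x^{2n-6}=0.\]
The expectations of $\delta^6$, $\delta^4$ and $\delta^2$ are $15$, $3$ and $1$. Multiplying $x^{2n-6}$ by $r$ or $r^2$ multiplies its expectation by $l$ or $l(l+2)$. Hence the integral is a non-zero multiple of
\[15(l+4)^2-12l(l+4)+3l(l+2)=6(l+5)(l+8),\]
which is positive. This is a contradiction.
\end{proof}

\section{O'Grady's Resolutions}\label{ogrady}
We turn to existence. The following is a variant for quadrics of Addington's example of a projective bundle \cite{Add}, which in turn builds on work of Horja \cite{Hor}. Let $a\in H^1(X,T_X)\subset HH^2(X)$ correspond under $\sigma$ to an ample class $\omega\in H^1(X,\Omega_X)$.

\begin{lem}\label{quadric}
Let $i:P\hookrightarrow X^\circ$ be a smooth closed subvariety of odd codimension $k$ in an open subset of $X$. Let $\varpi:P\to Y$ be a smooth projective morphism whose fibres are $k$-dimensional quadrics. If $F:=i_*\varpi^*$ and $h$ is induced by $a$, then \eqref{basis} is an isomorphism.
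\end{lem}
\begin{proof}
The fibres carry no holomorphic forms of positive degree, so $T_{P/Y}$ is $\sigma$-orthogonal to $T_P$. Comparing ranks, $\sigma$ identifies the normal bundle $\cN$ of $P$ with $\Omega_{P/Y}$. The kernel of $i^!i_*$ has cohomology sheaf $\Delta_*\Lambda^j\cN$ in degree $j$; see \cite[Chapter 11]{Huy}. An odd-dimensional quadric has the complex cohomology ring of a projective space. So the derived direct image $\varpi_*\Omega^j_{P/Y}$ is $\cO_Y[-j]$, generated by $\omega^j$. Hence the kernel of $RF=\varpi_*i^!i_*\varpi^*$ has cohomology $\cO_\Delta$ in degrees $0,2,\ldots,2k$, and no other.

It is therefore enough to evaluate \eqref{basis} on $\cO_Y$. The local-to-global spectral sequence
\[H^s(P,\Lambda^j\cN)\Rightarrow\Ext^{s+j}(i_*\cO_P,i_*\cO_P)\]
is multiplicative. The class $h$ is locally zero, and its leading term is the image of $a$ in $H^1(P,\cN)$, that is, the image of $\omega$ in $H^1(P,\Omega_{P/Y})$. So $h^j$ maps to the generator $\pm\omega^j$ of $\mathcal H^{2j}(RF\cO_Y)=R^j\varpi_*\Omega^j_{P/Y}$, as required.
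\end{proof}

Now let $\pi:X\to M$ be one of the resolutions $\widetilde M\to M(2v)$ and $\widetilde K\to K(2v)$, with exceptional divisor $D$. We recall its structure from \cite[Th\'eor\`emes 1.1, 2.1 \& 4.5]{LS} and \cite[\S2]{MRS}.

The singular locus of $M$ is $\Sigma=T/\mu_2$. Here $T$ is $M(v)\times M(v)$ with the transposition in the first case, and $A\times\widehat A$ with the involution $-1$ in the second. The singular locus $\Sigma_0$ of $\Sigma$ is the fourfold $M(v)$ or a set of $256$ points; put $c:=\dim\Sigma_0$. Along $\Sigma\setminus\Sigma_0$, the singularities of $M$ are transversally of type $A_1$, and $D$ is a smooth conic bundle there.

Let $\bbV$ be a four-dimensional symplectic vector space. Its Lagrangian Grassmannian $Q$ is a quadric threefold, and the tautological bundle $\cU$ satisfies $\det\cU\simeq\cO(-1)$ and $\Sym^2\cU\simeq\Omega_Q$. Analytically locally at a point of $\Sigma_0$, the map $\pi$ is the product of $\bbC^c$ with the natural map from $\Tot(\Sym^2\cU)$ onto its image in $\Sym^2\bbV$. In this model, $D$ and $\Sigma$ are given by the tensors of rank at most one, and $\pi^{-1}(\Sigma_0)_{\rm red}$ by the zero section.

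Each stratum gives a functor. For a component $Y_0$ of $\Sigma_0$, let $P:=\pi^{-1}(Y_0)_{\rm red}$, with maps $i:P\hookrightarrow X$ and $\varpi_0:P\to Y_0$. Let $\widetilde D$ be the normalisation of $D$ in the double cover induced by $T\to\Sigma$, with maps $\nu:\widetilde D\to X$ and $\varpi:\widetilde D\to T$.

\begin{thm}\label{construct}
\begin{itemize}
\item[(a)] $i_*\varpi_0^*:\cD(Y_0)\to\cD(X)$ is a $\bbP^3$-functor.
\item[(b)] $(\nu_*\varpi^*(-))^{\mu_2}:\cD([T/\mu_2])\to\cD(X)$ is a $\bbP^1$-functor.
\end{itemize}
No non-zero power of either twist is a standard autoequivalence.
\end{thm}
\begin{proof}
In both cases the source is symplectic of dimension $2n-2k$, so condition (iii) holds. Since $P\to Y_0$ is a smooth fibration in quadric threefolds, (a) follows from Lemma \ref{quadric}.

Let $F$ be the functor in (b), so that $R=\varpi_*\nu^!$, and let $h$ be induced by $a$. We must show that $(1,h):\cF\oplus\cF[-2]\to RF(\cF)$ is an isomorphism for every equivariant vector bundle $\cF$ on $T$. By Lemma \ref{quadric}, this holds outside the fixed locus, which has codimension four. It is therefore enough to show that the cohomology of $RF(\cF)$ is locally free and concentrated in degrees $0$ and $2$. We can check this in the local model, where we drop the factor $\bbC^c$.

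There $T=\bbV$, with involution $-1$, and $\widetilde D=\Tot(\cU)$, with $\nu(u)=u^2$ and $\omega_{\widetilde D}\simeq\cO(-2)$. Locally, $\cF$ is a sum of copies of $\cO_\bbV$ with its two linearisations. Their images under $F$ are the sheaves of even and odd functions on $\widetilde D$. If $s$ is the tautological section of $\Sym^2\cU$, then these have the resolutions
\[\cO(2)\xrightarrow{\det s}\cO\qquad\text{and}\qquad\cU^\vee(1)\xrightarrow{\;s\;}\cU^\vee.\]
Since $\nu^!=\nu^*(-)\otimes\omega_{\widetilde D}[-1]$ and $\cU^\vee(-1)\simeq\cU$, the object $\nu^!F(\cF)$ is a complex
\[\cG\to\cG^\vee\otimes\omega_{\widetilde D}\]
in degrees $0$ and $1$, where $\cG=\cO$ or $\cU$.

Inside $Q\times\bbV$, the subvariety $\widetilde D$ has the Koszul resolution $\cO(-1)\to\cU\to\cO$. On $Q$, the bundles $\cO(-1)$, $\cU$ and $\cU(-1)$ are acyclic, while $\cU\otimes\cU\simeq\Omega_Q\oplus\cO(-1)$ has cohomology $\bbC[-1]$. So $\varpi_*\cG\simeq\cO_\bbV$ in both cases. By Grothendieck duality, $\varpi_*(\cG^\vee\otimes\omega_{\widetilde D})\simeq\cO_\bbV[-1]$. Hence $RF(\cF)$ has a line bundle in each of the degrees $0$ and $2$, and no other cohomology. This proves (b).

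Finally, a non-zero power of either twist fixes $\cO_x$ for $x\notin D$, and shifts the image of the functor by a non-zero amount. No standard autoequivalence does this.
\end{proof}

Putting everything together, we arrive at our main

\begin{thm}\label{main}
Let $X$ be $\widetilde M$ or $\widetilde K$, of dimension $2n$. There is a $\bbP^k$-functor $\cD(Y)\to\cD(X)$ from some orbifold $Y$ if and only if $k$ is odd and $k\le n$. The `only if' part holds for every projective variety of type OG10 or OG6.
\end{thm}
\begin{proof}
Theorem \ref{construct} provides the cases $k=1,3$, and $\cO_{\widetilde M}$ is a $\bbP^5$-object. Conversely, $\dim Y=2n-2k$ forces $k\le n$. For $k=2$ on OG6 and $k=4$ on OG10, the source has dimension two, and Theorem \ref{known} applies. For OG10 we have $b_2=24$ and $b_4=300$ \cite{dCRS}. Since $\Sym^2H^2$ embeds in $H^4$ \cite{Ver2}, the two spaces are equal, and Theorem \ref{ptwo} excludes $k=2$.
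\end{proof}

\section{Final Remarks}
The proofs of Theorems \ref{betti} and \ref{ptwo} use only that $\cD(Y)$ is a smooth and proper Calabi--Yau category with $HH^{<0}=0$ and $HH^0=\bbC$. For instance, the Kuznetsov component of a cubic fourfold has $\dim HH^2=22$, so it has no $\bbP$-functor to a variety of type OG10 either.

There is still a natural functor from the K3 surface to O'Grady's tenfold. For $v=(1,0,-1)$ we have $M(v)=S^{[2]}$, and composing Addington's $\bbP^1$-functor with Theorem \ref{construct}(a) gives $F:\cD(S)\to\cD(\widetilde M)$ with
\[RF\simeq\id\otimes H^*(\bbP^1\times\bbP^3,\bbC).\]
The two classes of degree two match the difference $b_2(\widetilde M)-b_2(S)=2$.

Finally, we have not treated $\bbP$-functors for an autoequivalence $H$ other than $[-2]$. Nor do we know whether Theorem \ref{known} holds without the assumption on the deformation type. If it does, then the existence of a $\bbP$-functor from a surface to some member of a deformation class characterises Beauville's two series.

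\end{document}
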